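# Simple reductions of abelian varieties without large residual image

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Achter's theorems on the splitting of reductions of an absolutely simple abelian variety. Earlier proofs determine the Galois image modulo many primes and show that these images are essentially independent. We need neither fact. Instead we choose finitely many Frobenius elements and apply an orbit count that is valid in any finite subgroup of a reductive group.

## 1. Introduction

Let $X$ be an absolutely simple abelian variety of dimension $g$ over a number field $K$. Put $D=\operatorname{End}(X_{\bar K})\otimes\mathbb Q$, let $E$ be its centre, and write
$$[D:E]=d^2,\qquad n=\frac{2g}{d\,[E:\mathbb Q]}.$$
Let $K'/K$ be the smallest extension over which all endomorphisms of $X$ are defined. It is finite and Galois. "Almost all" means outside a set of natural density zero.

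The following are the main theorems of Achter [A].

**Theorem A.** *Suppose that either*

1. *$D$ is a totally real field and $g/[E:\mathbb Q]$ is odd, or*
2. *$D$ is a totally imaginary field whose action on $X$ is not special (see §5).*

*Then $X_{\mathfrak p}$ is absolutely simple for almost all primes $\mathfrak p$ of $K$ that split completely in $K'$. In particular, if $K'=K$, this holds for almost all $\mathfrak p$.*

**Theorem B.** *Suppose that $D$ is noncommutative. For almost all $\mathfrak p$ that split completely in $K'$:*

1. *$X_{\mathfrak p}$ is not absolutely simple;*
2. *if $D$ is a totally indefinite quaternion algebra over a totally real field $E$ and $g/(2[E:\mathbb Q])$ is odd, then $X_{\mathfrak p}$ is isogenous to the square of an absolutely simple abelian variety.*

These primes have density $1/[K':K]$.

**A necessary correction.** In [A], Theorem A is stated for almost all $\mathfrak p$ even when $K'\ne K$. That statement is false. The Jacobian of $y^2=x^5-1$ over $\mathbb Q$ satisfies (2), but its reduction at every $p\equiv-1\pmod 5$ is isogenous to the square of an elliptic curve [Zy, §1]. In case (1), the statement fails for any surface with real multiplication and $K'\neq K$. Indeed, at an inert prime Frobenius does not commute with $E$, and an abelian surface over a finite field with noncommutative endomorphism ring is not absolutely simple.

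### Previous work

Murty and Patankar [MP] conjectured that commutativity of $D$ governs simplicity of the reductions, and proved the CM case. Chavdarov [Ch] had treated varieties with mod $\ell$ image $\mathrm{GSp}_{2g}(\mathbb F_\ell)$. Achter gave further cases and explicit bounds in [A2], and Florit [Fl] has sharpened the noncommutative case.

The most general density theorem I know is Zywina's [Zy], which is case (b) below. Let $G_\ell$ be the Zariski closure of the $\ell$-adic Galois image. Over $\bar{\mathbb Q}_\ell$, the Tate module is a sum of irreducible $n$-dimensional representations of $G_\ell^\circ$. Say that $X$ has *classical monodromy* if, for all large $\ell$, one of the following holds:

- $E$ is totally imaginary, and the image of $G_\ell^\circ$ in each summand contains $\mathrm{SL}_n$;
- $D$ is a totally real field or a totally indefinite quaternion algebra over one, and each of these images contains $\mathrm{Sp}_n$.

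**Theorem C.** *Suppose that $K'=K$ and that either*

*(a) $X$ has classical monodromy, or*

*(b) the groups $G_\ell$ are connected and the Mumford–Tate conjecture holds for $X$.*

*Then for almost all $\mathfrak p$, $X_{\mathfrak p}$ is isogenous to $Y^d$ for some absolutely simple $Y$.*

Theorems A and B(2) will follow from case (a).

### What is new

The contribution is the proof. Achter's proof uses:

- the determination of the mod $\ell$ images, from [BGK, Theorem B] and Larsen's maximality theorem [La];
- Goursat's lemma, for independence of different primes;
- counts of regular elements in finite symplectic and unitary groups;
- separate arguments for even unitary groups and for CM varieties.

Zywina's proof uses the Serre–Wintenberger description of the mod $\ell$ images and Serre's independence theorem.

We use none of these. They are replaced by Proposition 3, whose only arithmetic input is the Chebotarev theorem. We never identify a mod $\ell$ image. Like the earlier proofs, we quote the determination of the algebraic group $G_\ell^\circ$ in characteristic zero. For case (b) only, we also quote a theorem of Kisin and Zhou, where Zywina uses a weaker theorem of Noot.

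The ingredients have precedents. Counting conjugates of tori in an unknown finite linear group goes back to Jordan and is central to [LP]. Prescribing a torus by open $\ell$-adic conditions is used in [CO] and [PR]. Reducing fixed Frobenius elements modulo varying large primes is a device of Serre and Larsen [La]. Jordan's lemma is applied to Weyl groups in [Zy]. I have not seen these ideas combined to remove the need for large residual image and independence.

## 2. Two lemmas on reductive groups

Let $G$ be a split connected reductive group over $\mathbb Z$, with split maximal torus $T$ and Weyl group $W$. For Theorems A and B, only $\mathrm{GL}_n$ and $\mathrm{GSp}_n$ are needed. Let $\Phi$ be the set of characters $\alpha/\beta$ of $T$, where $\alpha\neq\beta$ are roots.

Let $F$ be a finite field or a finite extension of $\mathbb Q_\ell$. Let $\phi\in\operatorname{Gal}(\bar F/F)$ be the Frobenius, or a fixed lift of it.

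Call $t\in T(\bar F)$ *regular* if $\chi(t)\ne1$ for all $\chi\in\Phi$, and *$B$-regular* if $t,t^2,\dots,t^B$ are all regular. The roots take distinct values at a regular $t$. So no root is $1$ at $t$, and no $w\neq1$ in $W$ fixes $t$. Hence the centralizer of $t$ in $G(\bar F)$ is $T(\bar F)$.

A *label* of $x\in G(F)$ is a regular $t\in T(\bar F)$ that is conjugate to $x$ in $G(\bar F)$. The labels of $x$, if there are any, form one $W$-orbit. So $\phi(t)=w(t)$ for a unique $w\in W$, which we call the *type* of the label. For $\mathrm{GL}_n$, a label is an ordering of the eigenvalues, and its type is the permutation induced by Frobenius.

Labels are compatible with reduction:

**(R)** *If $F$ is local and $x\in G(\mathcal O_F)$ is conjugate over $\bar F$ to $t\in T(\bar F)$, then $t$ is integral, and the labels of the reduction $\bar x$ are the regular elements of $W\bar t$.*

Indeed, the eigenvalues of $x$ in any representation are units, so $t$ is integral. The elements $\bar x$ and $\bar t$ have the same trace in every representation of $G$ over $\mathbb Z$. These traces span $\mathbb Z[T]^W$, so they separate semisimple classes in every characteristic. Thus the semisimple part of $\bar x$ is conjugate to $\bar t$. If $\bar t$ is regular, the unipotent part lies in a torus and is trivial.

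The next lemma is the key point. In a product of groups, labels and types are taken componentwise.

**Lemma 1.** *Let $F_1,\dots,F_k$ be finite fields and let $\Gamma$ be any subgroup of $\prod_jG(F_j)$. Suppose that one element of $\Gamma$ has a $B$-regular label of type $\mathbf w\in W^k$. Then there are at least*
$$\bigl(1-k|\Phi|/B\bigr)\,|\Gamma|$$
*pairs consisting of an element of $\Gamma$ and a label of it of type $\mathbf w$.*

*Proof.* Write the given element as $\gamma=hth^{-1}$, where $t$ is the given label. Let $C$ be the centralizer of $\gamma$ in $\Gamma$. Then $\theta(c)=h^{-1}ch$ embeds $C$ in $\prod_jT(\bar F_j)$.

With $u=\phi(h)^{-1}h$, we have $\phi(\theta(c))=u\,\theta(c)\,u^{-1}$ for all $c\in C$. Taking $c=\gamma$ shows that $u$ represents $\mathbf w$. So whenever $\theta(c)$ is regular, it is a label of type $\mathbf w$ for every $\Gamma$-conjugate of $c$. There are $|\Gamma|/|C|$ such conjugates, since $c$ then has centralizer $C$.

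Each of the $k|\Phi|$ characters $c\mapsto\chi(\theta(c)_j)$ takes a value of order greater than $B$ at $\gamma$. Its kernel therefore has index greater than $B$ in $C$. Hence $\theta(c)$ is regular for at least $(1-k|\Phi|/B)|C|$ elements $c$. ∎

**Lemma 2.** *Let $F/\mathbb Q_\ell$ be finite, $w\in W$ and $B\ge1$. Every neighbourhood of $1$ in $G^{\rm der}(F)$ contains an element $s$ such that all elements of $G(F)$ close enough to $s$ have a $B$-regular label of type $w$.*

*Proof.* Represent $w$ by an element $\dot w\in G(\mathbb Z)$ of finite order. By Lang's theorem and Hensel's lemma, $\dot w=\phi(h)^{-1}h$ for a point $h$ of $G$ over a finite unramified extension of $F$. Then $S=hTh^{-1}$ is defined over $F$. For $s\in S(F)$, the element $t=h^{-1}sh$ satisfies $\phi(t)=w(t)$.

Every neighbourhood of $1$ in $(S\cap G^{\rm der})(F)$ is Zariski dense in the torus $S\cap G^{\rm der}$. No positive power of a character in $\Phi$ is trivial on $T\cap G^{\rm der}$. So we can choose $s$ in the given neighbourhood with $t$ being $B$-regular.

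Since no root is $1$ at $t$, the map $G(F)\times S(F)\to G(F)$, $(y,s')\mapsto ys'y^{-1}$, is a submersion at $(1,s)$. Thus every element near $s$ is conjugate to an element of $S(F)$ near $s$, and so has a label of the required kind. ∎

## 3. The density argument

Let $L$ be a number field. A *compatible system* consists of

- continuous homomorphisms $\rho_\lambda:\operatorname{Gal}_K\to G(\mathcal O_\lambda)$, for all but finitely many primes $\lambda$ of $L$, and
- points $t_{\mathfrak p}\in T(\bar L)$, for all but finitely many primes $\mathfrak p$ of $K$,

with the following property. Whenever $\mathfrak p$ and $\lambda$ have different residue characteristics, $\rho_\lambda$ is unramified at $\mathfrak p$, and $\rho_\lambda(\mathrm{Fr}_{\mathfrak p})$ is conjugate in $G(\bar L_\lambda)$ to $\iota(t_{\mathfrak p})$ for every $L$-embedding $\iota:\bar L\to\bar L_\lambda$. In particular, $\operatorname{Gal}_L$ preserves the orbit $Wt_{\mathfrak p}$. We write $\bar\rho_\lambda$ for the reduction of $\rho_\lambda$.

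**Proposition 3.** *Suppose that, for infinitely many $\lambda$, the image of $\rho_\lambda$ contains a neighbourhood of $1$ in $G^{\rm der}(L_\lambda)$. Then $\operatorname{Gal}_L$ acts transitively on $Wt_{\mathfrak p}$ for almost all $\mathfrak p$.*

*Proof.* The actions of $W$ and $\operatorname{Gal}_L$ commute, so
$$\Pi_{\mathfrak p}=\{w\in W: w(t_{\mathfrak p})\in\operatorname{Gal}_L\cdot\, t_{\mathfrak p}\}$$
is a subgroup of $W$. By Jordan's lemma, a subgroup of a finite group that meets every conjugacy class is the whole group. It therefore suffices to fix $w_0\in W$ and show that $\Pi_{\mathfrak p}$ contains a conjugate of $w_0$ for almost all $\mathfrak p$. Fix positive integers $k$ and $B$.

**Step 1: one Frobenius element of each type.** Choose $\lambda_1,\dots,\lambda_k$ as in the hypothesis, with distinct residue characteristics $\ell_1,\dots,\ell_k$. Let $N$ be the intersection of the kernels of the $\bar\rho_{\lambda_j}$. Each $\rho_{\lambda_j}(N)$ is a pro-$\ell_j$ group containing a neighbourhood of $1$ in $G^{\rm der}(L_{\lambda_j})$. These groups have coprime orders, so $N$ surjects onto their product.

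Let $\mathbf w=(w_j)\in W^k$. By Lemma 2, there is a nonempty open subset of $\operatorname{Gal}_K$ on which, for every $j$, the value of $\rho_{\lambda_j}$ has a $B$-regular label of type $w_j$. By Chebotarev, this subset contains a Frobenius element at some prime $\mathfrak p_{\mathbf w}\nmid\ell_1\cdots\ell_k$ for which $t_{\mathfrak p_{\mathbf w}}$ is defined.

**Step 2: pass to larger primes.** The labels just found need not stay regular after reduction. We therefore keep the primes $\mathfrak p_{\mathbf w}$ and change the $\lambda_j$.

Let $L'/L$ be a finite Galois extension over which all the $t_{\mathfrak p_{\mathbf w}}$ are defined. For each $j$, choose an $L$-embedding $\iota_j:L'\to\bar L_{\lambda_j}$, and define $\sigma_j\in\operatorname{Gal}(L'/L)$ by $\phi\iota_j=\iota_j\sigma_j$. Step 1 gives points $t_{\mathbf w,j}\in Wt_{\mathfrak p_{\mathbf w}}$ with
$$\sigma_j(t_{\mathbf w,j})=w_j(t_{\mathbf w,j}),\qquad \chi(t_{\mathbf w,j})^m\ne1\quad(\chi\in\Phi,\ 1\le m\le B).$$

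By Chebotarev, infinitely many primes of $L'$ are unramified over $L$ with Frobenius $\sigma_j$. Choose one at which the finitely many nonzero numbers $\chi(t_{\mathbf w,j})^m-1$ are units, and let $\mu_j$ be the prime of $L$ below it. We may also require that $\rho_{\mu_j}$ is defined, and that the residue characteristic of $\mu_j$ differs from those of all the $\mathfrak p_{\mathbf w}$.

Let $\Gamma$ be the image of $(\bar\rho_{\mu_1},\dots,\bar\rho_{\mu_k})$. By (R), the image of $\mathrm{Fr}_{\mathfrak p_{\mathbf w}}$ in $\Gamma$ has a $B$-regular label of type $\mathbf w$. This holds for every $\mathbf w\in W^k$.

**Step 3: count.** Call an element of $\Gamma$ *good* if one of its $k$ components has a label of type $w_0$. This property is invariant under conjugation. Apply Lemma 1 to each of the $|W|^k-(|W|-1)^k$ tuples $\mathbf w$ with some coordinate equal to $w_0$. An element of $\Gamma$ has at most $|W|^k$ labels, so the proportion of good elements is at least
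$$\Bigl(1-\frac{k|\Phi|}{B}\Bigr)\Bigl(1-\Bigl(1-\frac1{|W|}\Bigr)^k\Bigr).\tag{$*$}$$

Discard finitely many $\mathfrak p$, and suppose that $\mathrm{Fr}_{\mathfrak p}$ has good image. Thus some $\bar\rho_{\mu_j}(\mathrm{Fr}_{\mathfrak p})$ has a label of type $w_0$. Embed $\bar L$ in $\bar L_{\mu_j}$ over $L$. By (R), this label is the reduction of some $t\in Wt_{\mathfrak p}$. We have $\phi(t)=w(t)$ for some $w\in W$, and reducing shows that $w=w_0$. Writing $t=v(t_{\mathfrak p})$, we get $v^{-1}w_0v\in\Pi_{\mathfrak p}$.

By Chebotarev, the primes $\mathfrak p$ for which $\Pi_{\mathfrak p}$ contains a conjugate of $w_0$ have lower density at least $(*)$. Let $B\to\infty$, and then $k\to\infty$. ∎

## 4. Proof of Theorem C

We use the following standard results.

- **Faltings [Fa].** The group $G_\ell^\circ$ is reductive, and its commutant on the rational Tate module is $D\otimes\mathbb Q_\ell$.
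- **Bogomolov [Bo].** The Galois image is open in $G_\ell(\mathbb Q_\ell)$.
- **Finite fields** ([Ta], [Wa, Theorem 6.1]). Frobenius acts semisimply on the rational Tate module, and its characteristic polynomial determines the isogeny class. A simple abelian variety over a prime field $\mathbb F_p$ has irreducible characteristic polynomial and commutative endomorphism ring, unless its Frobenius satisfies $\pi^2=p$.

In case (b) only, we use two more.

- **Pink [Pi, Corollary 5.11].** Every absolutely irreducible summand of the Tate module is minuscule for $G_\ell^\circ$. That is, its weights form one Weyl orbit and have multiplicity one.
- **Kisin–Zhou [KZ, Theorem 1.1].** Suppose that Galois acts through the Mumford–Tate group. At a prime of good reduction above $p>2$, the geometric conjugacy class of Frobenius in that group is defined over $\mathbb Q$ and is independent of $\ell\ne p$.

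### Notation

Fix $K\subset\mathbb C$ and put $V=H_1(X(\mathbb C),\mathbb Q)$. Choose a Galois number field $L$ that splits the Mumford–Tate group and satisfies $D\otimes L\cong\prod_{\tau:E\to L}M_d(L)$. Choose a rank one idempotent $e_\tau$ in each factor, and put $U_\tau=e_\tau(V\otimes L)$. Then $\dim U_\tau=n$, and
$$V\otimes L_\lambda\cong\bigoplus_\tau(U_\tau\otimes L_\lambda)^{\oplus d}$$
as Galois modules.

Let $\mathfrak p$ be a prime of good reduction, with residue characteristic $p$ and Frobenius endomorphism $\pi$. For $a\in D$, the trace of $a\pi^m$ on the Tate module is rational and independent of $\ell\neq p$. Extend $L$-linearly and take $a=e_\tau$. This shows that the characteristic polynomial $Q_\tau$ of $\mathrm{Fr}_{\mathfrak p}$ on $U_\tau\otimes L_\lambda$ lies in $L[x]$ and is independent of $\lambda\nmid p$. It also shows that $\sigma(Q_\tau)=Q_{\sigma\tau}$ for $\sigma\in\operatorname{Gal}(L/\mathbb Q)$.

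Thus $Q=\prod_\tau Q_\tau$ lies in $\mathbb Z[x]$, and the characteristic polynomial of $X_{\mathfrak p}$ is $Q^d$.

### Claim 1. For almost all $\mathfrak p$, the roots of $Q$ are conjugate over $\mathbb Q$.

Fix $\tau$. In case (a), take $G=\mathrm{GL}_n$ if $E$ is totally imaginary. Otherwise the polarization induces a symplectic form on $U_\tau$, which Galois scales by the cyclotomic character [BGK, §§4–5], and we take $G=\mathrm{GSp}_n$.

A basis of $U_\tau$, symplectic in the second case, gives representations $\rho_\lambda:\operatorname{Gal}_K\to G(L_\lambda)$. A geometric semisimple class in $G$ is determined by its characteristic polynomial and, for $\mathrm{GSp}_n$, its multiplier. For Frobenius these are $Q_\tau$ and $N\mathfrak p$. So the Frobenius classes are defined over $L$ and independent of $\lambda$.

In case (b), take $G$ to be the split group whose base change to $L$ is the Mumford–Tate group over $L$. The Frobenius classes have the same property by Kisin–Zhou.

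In both cases $\rho_\lambda$ takes values in $G(\mathcal O_\lambda)$ for all but finitely many $\lambda$, because Galois preserves $H_1(X(\mathbb C),\mathbb Z)\otimes\mathbb Z_\ell$. We thus have a compatible system. If $\lambda$ lies above a large prime that splits completely in $L$, then the hypothesis on $G_\ell$ and Bogomolov's theorem show that the image contains a neighbourhood of $1$ in $G^{\rm der}(L_\lambda)$. So Proposition 3 applies.

The roots of $Q_\tau$ are the values at $t_{\mathfrak p}$ of the weights of $U_\tau$, and these weights form one $W$-orbit. Hence the roots of $Q_\tau$ are conjugate over $L$ for almost all $\mathfrak p$. Since $\operatorname{Gal}(L/\mathbb Q)$ permutes the $Q_\tau$ transitively, the claim follows.

### Claim 2. For almost all $\mathfrak p$ and every $m\geq1$, the $m$th powers of the $2g/d$ roots of $Q$ are distinct.

The roots generate a field of degree at most $(2g)!$. So there is an integer $M$, depending only on $g$, that kills every root of unity in this field. It suffices to treat $m=M$.

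Fix a large $\ell$ that splits completely in $L$, and extend scalars of the $U_\tau$ along an embedding $L\subset\mathbb Q_\ell$. Let $Z\subset G_\ell$ be the closed, conjugation-invariant set of elements whose $M$th power has a repeated eigenvalue on $U=\bigoplus_\tau U_\tau$. We show that $Z$ contains no component of $G_\ell$. It then meets the Galois image in a closed set of Haar measure zero, and Chebotarev gives the claim.

Work over $\bar{\mathbb Q}_\ell$, and let $S$ be a maximal torus of $G_\ell^\circ$. The weights of $S$ on each $U_\tau$ form one Weyl orbit and have multiplicity one. By Faltings, the $U_\tau$ are pairwise nonisomorphic irreducible representations, so these orbits are disjoint. Thus the weights of $S$ on $U$ are distinct.

Every component of $G_\ell$ contains an element $z$ that commutes with $S$. In case (b), take $z=1$. In case (a), use the conjugacy of Borel pairs to choose $z$ in the component normalizing both $S$ and a Borel subgroup containing $S$. On each $U_\tau$, the image of $G_\ell$ lies between $G^{\rm der}$ and $G$. So the image of $z$ normalizes the corresponding maximal torus and Borel subgroup of $G$, and therefore lies in that torus. Hence $z$ commutes with $S$.

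Now $z$ acts by a scalar on each weight line of $U$. Since the weights are distinct, $(zs)^M$ has distinct eigenvalues for general $s\in S$. So $zs\notin Z$, which proves the claim.

### Conclusion

Almost all $\mathfrak p$ satisfy both claims and have prime residue field $\mathbb F_p$. For such $\mathfrak p$, the polynomial $Q$ is irreducible, and $Q\ne x^2-p$ by Claim 2. Hence $X_{\mathfrak p}$ is isogenous to $Y^d$, where $Y$ has characteristic polynomial $Q$.

For every $m$, the $m$th powers of the roots of $Q$ are distinct and conjugate over $\mathbb Q$. So the characteristic polynomial of $Y$ over $\mathbb F_{p^m}$ is irreducible. Therefore $Y$ is absolutely simple. ∎

## 5. Proof of Theorems A and B

If $\mathfrak p$ splits completely in $K'$, then $X_{\mathfrak p}$ is also the reduction of $X_{K'}$ at each prime above $\mathfrak p$, and these primes have the same norm as $\mathfrak p$. We may therefore assume that $K'=K$.

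**Theorems A(1) and B(2).** Here $D$ is a totally real field or a totally indefinite quaternion algebra, and $n/2$ is odd. Under these hypotheses, the characteristic zero part of [BGK, Theorem A] states that
$$(G_\ell^\circ)^{\rm der}=\prod_{v\mid\ell}\operatorname{Res}_{E_v/\mathbb Q_\ell}\mathrm{Sp}_n\qquad\text{for }\ell\gg0.$$
That paper assumes a principal polarization and connected $G_\ell$. Both can be arranged by a finite extension and an isogeny, which do not change $G_\ell^\circ$. So $X$ has classical monodromy, and Theorem C(a) applies with $d=1$ or $d=2$.

**Theorem A(2).** Achter takes the term "not special" from Vasiu and applies it to unitary groups in $n$ variables; see the proof of [A, Theorem 4.4]. It means that $n=1$, or that the simple factors of the adjoint Shimura datum of $X$ have non-special type $A_{n-1}$ in the sense of [Va, Definition 6.1]. Like Achter, we use this condition only through [Va, Theorem 1.3.4], which states that the Mumford–Tate conjecture then holds.

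If $n=1$, the monodromy is trivially classical. If $n>1$, Vasiu's theorem shows that every geometric simple factor of $G_\ell^\circ$ has type $A_{n-1}$. Some factor acts nontrivially on the irreducible $n$-dimensional representation $U_\tau$. Its image has dimension $n^2-1$, so it is $\mathrm{SL}_n$. Again Theorem C(a) applies.

**Theorem B(1).** As in [A], we use primes of degree one. Let $\mathfrak p$ be a prime of good reduction with residue field $\mathbb F_p$; such primes have density one. The noncommutative algebra $D$ embeds in $\operatorname{End}(X_{\mathfrak p})\otimes\mathbb Q$. So either $X_{\mathfrak p}$ is not simple, or $\pi^2=p$. In the latter case $X_{\mathfrak p}$ is geometrically isogenous to the $g$th power of a supersingular elliptic curve. Since $D$ is noncommutative, $g\ge2$. In both cases $X_{\mathfrak p}$ is not absolutely simple. ∎

**Remark on Achter's examples.** Section 4 of [A] lists numerical conditions for an action to be non-special. In each of them, $n$ is prime, or some multiplicity of $E$ on $\operatorname{Lie}X$ is prime to $n$, or $n=4$. The first two conditions force type $A_{n-1}$, by the list of minuscule representations and by [Se, Proposition 5] respectively.

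For $n=4$, the Mumford–Tate group could instead have factors of type $A_1$ or $B_2$, a possibility that the proof in [A] does not treat. Vasiu's theorem gives the Mumford–Tate conjecture for these types too. So Theorem C(b) covers them, over the finite extension of $K$ on which the groups $G_\ell$ become connected.
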